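# The universal Kauffman type invariant for tied links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invariants of tied links, and of classical links, that satisfy the Kauffman skein relation at crossings between different components. No relation is assumed at self-crossings and no values on knots are prescribed; we only invert $a^4-1$, where $a$ is the framing variable. There is a universal such invariant, which we give by a closed formula. On knots it is exactly the pair formed by the Homflypt and Kauffman polynomials. Thus one unoriented relation produces both polynomials, and no further knot invariant. The associated skein module is free. Its knot part is the coordinate ring of a line and a conic, and is generated by the two trefoils. For oriented links, the Conway relation at crossings between different components characterizes the Homflypt polynomial.

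## 1. Introduction

Tied links, introduced by Aicardi and Juyumaya [AJ1], are links whose components are grouped into classes. They belong to a circle of constructions that have produced link invariants stronger than the classical polynomials. The invariant $\Theta$ of Chlouveraki, Juyumaya, Karvounis and Lambropoulou [CJKL] extends the Homflypt polynomial. The invariant $\mathcal L$ and the tied bracket of [AJ2] extend the Kauffman and Jones polynomials. Kauffman and Lambropoulou [KL] gave skein constructions of the same kind.

These invariants have a common mechanism. A skein relation is applied at the *mixed* crossings, those between different components, until only split unions of knots remain. The knots are then evaluated by a known polynomial. Lickorish [CJKL, Appendix B] and Poulain d'Andecy and Wagner [PW] showed that $\Theta$ is a combination of Homflypt polynomials of sublinks; see [KL] for the Kauffman case.

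In all these constructions the values on knots are chosen in advance, so they cannot give anything new on knots. It is natural to ask what the mechanism can do when these values are left free. Could it produce a new knot invariant, for instance a three-variable polynomial containing both Homflypt and Kauffman? The question is not formal, because the relation at mixed crossings gives no rule for changing a crossing of a knot.

We answer it completely when $a^4-1$ is invertible. A knot invariant extends to links satisfying the Kauffman relation at mixed crossings if and only if it is a linear function of the Homflypt and Kauffman polynomials. Both polynomials do occur. Hence the universal invariant is strictly stronger than $\mathcal L$, already on knots, but there is no three-variable interpolation between the two. To our knowledge neither this classification nor its oriented analogue has appeared before.

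The construction of the universal invariant uses known ideas: sums over partitions of the components, as in [CJKL, PW, KL], and the sum over orientations by which Mariño [Ma] compares the two polynomials. The main work is the converse. From the mixed relation alone we build two operators $h$ and $c$ on its space of solutions, and we prove that $hc=c^3$. This is Dyck's relation between a handle and a crosscap. The analogy with Bar-Natan's marked surfaces [BN] guided the argument, but is not used in it.

The plan of the paper is the following. Section 2 fixes the notation. Section 3 defines the universal invariant, states the main theorems and gives their consequences. Section 4 derives a skein relation for self-crossings, and Section 5 completes the classification. Section 6 treats oriented links, and Section 7 contains examples.

## 2. Notations and background

### 2.1. Tied links

Links are nonempty, framed, and unoriented unless we say otherwise. They are drawn with the blackboard framing, and $w$ denotes the writhe. A *tied link* is a link with a partition of its components into classes. A crossing is *mixed* if its strands lie on different components, tied or not. Smoothing a mixed crossing fuses two components, and their classes are then united.

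Put
$$\Lambda=\mathbb Z[a^{\pm1},(a^4-1)^{-1}],\qquad b=a-a^{-1}.$$
Both $b$ and $a+a^{-1}$ are units of $\Lambda$. Invariants of framed links take values in a $\Lambda$-module $M$. They are always assumed to obey the *curl rule*: a positive curl multiplies the value by $a$.

### 2.2. Discs

We use the usual 2-string tangles, multiplied vertically: the identity $1$, the cap-cup $e$, and the crossing $\sigma$, which is positive when both strands point upward. By the curl rule, $\sigma^ne=a^{-n}e$. A quarter turn exchanges $\sigma$ with $\sigma^{-1}$, and $1$ with $e$. Set
$$Z=\sigma-\sigma^{-1},\qquad \partial=a\sigma-a^{-1}\sigma^{-1},\qquad\text{so that}\qquad Ze=-be,\quad \partial e=0 .$$
When a diagram with marked discs is understood, $f(X)$ or $f(X,Y)$ denotes the value of $f$ with the discs filled by $X,Y$, extended linearly. We write $U$ for the zero-framed unknot and $T_k$ for the closure of $\sigma^k$.

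A disc is *capped* if inserting $\sigma$ gives a knot whose two strands run through the disc in opposite vertical directions. Then every $\sigma^n$ gives a knot, $e$ gives a two-component link, and $\sigma$ is a negative crossing.

**Definition 1.** A *mixed skein invariant* is an invariant $H$ of tied links such that, at every mixed crossing,
$$H(\sigma)-H(\sigma^{-1})=H(1)-H(e).\tag{1}$$

An invariant of classical links is included, as one that ignores the ties.

### 2.3. The two polynomials

Let $P$ be the framed Homflypt polynomial and $F$ the Kauffman polynomial in Dubrovnik form [Ka, Li1]. They equal $1$ on $U$ and satisfy
$$P(Z)=zP(1)\quad\text{(both strands upward)},\qquad F(Z)=zF(1-e).$$
Their loop values are $\delta_P=b/z$ and $\delta_F=1+b/z$. For a knot $K$ put
$$\Pi(K)=(P(K),F(K))\in\Lambda[z^2]\times\Lambda[z].$$
Let $\mathcal R$ be the $\Lambda$-span of all the $\Pi(K)$. It is a ring, because $\Pi$ is multiplicative under connected sum.

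### 2.4. Singular knots

A *singular knot* is an oriented, unframed, immersed circle with finitely many transverse double points. The two preimages of a double point are its *feet*. Double points $u,v$ are *interlaced* if their feet occur in the order $u,v,u,v$. The *derivative* of an invariant at an additional double point is its value on the positive resolution minus its value on the negative one. We use two facts, valid for invariants with values in any abelian group.

**(S1) The four-term relation** [BL, St]. Suppose that a foot of $y$ is adjacent to a foot of $x$. Moving that foot of $y$ to the other three edges issuing from $x$ gives three more singular knots. A signed sum over these four knots of any derivative at $y$ is zero, with signs that do not depend on the invariant.

**(S2) Integration** [St, BS]. An invariant $\xi$ of knots with one double point is the derivative of a knot invariant if and only if the following two conditions hold:

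- it vanishes when the double point is a small kink;
- on a knot with two double points, the derivatives of $\xi$ at the one and at the other agree.

## 3. The universal invariant for tied links

### 3.1. Definition of $\mathcal U$

Let $\mathcal T=\operatorname{Sym}^+(\operatorname{Sym}^+\mathcal R)$, where $\operatorname{Sym}^+$ is the positive-degree part of the symmetric algebra over $\Lambda$. We write a product in the inner algebra as $\{r_1,\dots,r_k\}$.

**Theorem 1.** *There is a unique mixed skein invariant $\mathcal U$ with values in $\mathcal T$ whose value on a split union of knots $K_i$, with tie classes $C$, is*
$$\prod_C\{\Pi(K_i):i\in C\}.$$
*Every mixed skein invariant with values in $M$ equals $\lambda\circ\mathcal U$ for a unique linear map $\lambda:\mathcal T\to M$.*

**Remark 1.** Definition 1 covers the usual forms of the relation. A unit $z$ on the right of (1) is removed by multiplying $H$ by $z^{-n}$ on links with $n$ components. The relation $H(\sigma)+H(\sigma^{-1})=z(H(1)+H(e))$ is brought to Dubrovnik form by adjoining $i=\sqrt{-1}$ and multiplying $H$ by $i^w$. This does not change $a^4$. So Theorem 1 applies to $\mathcal L$, to the tied bracket, and to the Kauffman type invariants of [KL].

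Call an invariant $f$ of knots *admissible* if
$$f(Z,1-e)=f(1-e,Z)\tag{2}$$
whenever the filling $(\sigma,\sigma)$ is a two-component link in which both marked crossings are mixed. All eight diagrams in (2) are knots.

**Theorem 2.** *For an invariant $f$ of knots the following are equivalent:*

1. *$f$ is the restriction of a mixed skein invariant;*
2. *$f$ is admissible;*
3. *$f=\lambda\circ\Pi$ for a linear map $\lambda:\mathcal R\to M$.*

The first statement implies the second: expand $H(Z,Z)$ by (1) in either disc. The construction of $\mathcal U$ below shows that the third implies the first. Sections 4 and 5 prove that the second implies the third.

### 3.2. Some properties of $\mathcal U$

In $\Lambda[z^2]\times\Lambda[z]$ put
$$h=(z^2,z^2),\qquad c=(0,z),\qquad v=c^2-bc.$$
The pairs $(p,q)$ with $p(0)=q(0)$ form the ring
$$\mathcal A=\Lambda[h,c]/(hc-c^3).$$
It contains $\mathcal R$; see [Li1, Proposition 16.9], or Section 5.

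**Proposition 1.** *The ring $\mathcal R$ is generated by $\Pi(T_3)$ and $\Pi(T_{-3})$, and*
$$\mathcal R\cong\Lambda[h,v]\big/\big(v\,((h-v)^2-b^2h)\big).$$
*In particular $\mathcal R$ and $\mathcal T$ are free $\Lambda$-modules.*

*Proof.* The skein relations give
$$\Pi(T_3)=ah-a^{-1}v+2a-a^{-1},\qquad \Pi(T_{-3})=a^{-1}h-av+2a^{-1}-a.\tag{3}$$
Since $a^2-a^{-2}$ is a unit, the trefoils generate $\Lambda[h,v]$. We have $bcv=hv-v^2$ and $c^2v=hv$. Hence $\Lambda[h,v]=\Lambda[h]\oplus v\Lambda[c]$, with basis $h^j,\ h^jv,\ h^jv^2$ for $j\ge0$. The stated relation holds in both coordinates and is monic of degree three in $v$, so it gives a presentation.

Finally, $\mathcal A=\Lambda[h,v]\oplus\Lambda c$, and $\Lambda[h,v]$ is the kernel of $(p,q)\mapsto q(b)-p(b)$. Every $\Pi(K)$ lies in this kernel, because $P(K)=F(K)=a^{w(K)}$ at $z=b$. Indeed, at $z=b$ the function $a^w$ satisfies the Homflypt relation, and half its sum over all orientations satisfies the Dubrovnik relation. ∎

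The theorems have the following consequences.

**(a)** The module spanned by tied links, modulo the curl rule and (1), is isomorphic to $\mathcal T$. In it every knot is a combination of connected sums of trefoils.

**(b)** Every mixed skein invariant of a link is determined by the ties and by the Homflypt and Kauffman polynomials of its sublinks; see (4) and (5) below. In particular, none distinguishes mutant knots.

**(c)** Let $f$ be admissible, with values in a field, multiplicative under connected sum, and with $f(U)=1$. Then *$f$ is a specialization of $P$ or of $F$*. Indeed, $f$ defines a ring homomorphism on $\mathcal R$. If it kills $v$, it is $P$ at $z^2=h$. Otherwise it kills $(h-v)^2-b^2h$, and it is $F$ at $z=(h-v)/b$.

*Proof of Theorem 1, assuming that admissible invariants factor through $\Pi$.* Let $L$ have $n$ components. Let $\pi$ range over the partitions of its components, let $L_B$ be the sublink on a block $B$, and put $\mu_\pi=(-1)^{|\pi|-1}(|\pi|-1)!$. Define $\kappa=(\kappa_P,\kappa_F)$ by
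$$\kappa_P(L)=\frac{z^{1-n}}{2\delta_P}\sum_{o}\sum_\pi\mu_\pi\prod_{B\in\pi}\delta_PP(L^o_B),\qquad \kappa_F(L)=\frac{z^{1-n}}{\delta_F}\sum_\pi\mu_\pi\prod_{B\in\pi}\delta_FF(L_B),\tag{4}$$
where $o$ ranges over the orientations of $L$. On knots, $\kappa=\Pi$. The inner sums are cumulants, so $\kappa$ vanishes on split links.

We check that $\kappa$ satisfies (1). A partition that separates the two components at the crossing contributes equally for $\sigma$ and $\sigma^{-1}$. The remaining partitions correspond to the partitions of either smoothing, with the same number of blocks. For $\kappa_F$, apply the Dubrovnik relation.

For $\kappa_P$, an orientation with parallel strands contributes $z$ times the smoothing $1$. An orientation with antiparallel strands contributes $-z$ times the smoothing $e$. Each orientation of each smoothing occurs once. This proves (1). Unlinking the components now shows, by induction on $n$, that $\kappa$ takes values in $\mathcal R$.

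For a tied link $L$ with tie partition $\tau$, set
$$\mathcal U(L)=\sum_\pi\ \prod_{C\in\pi\vee\tau}\{\kappa(L_B):B\in\pi,\ B\subset C\}.\tag{5}$$
The same division of the partitions into two kinds proves (1) for $\mathcal U$. On a split union of knots only the discrete partition contributes, which gives the required value.

Now let $H$ be a mixed skein invariant. Restrict it to split unions of knots with a fixed pattern of ties. As a function of one of the knots it is admissible, by expanding $H(Z,Z)$ as before. So it factors linearly through $\Pi$ in each variable, and it is symmetric under the permutations that preserve $\tau$. This defines $\lambda$ on $\mathcal T$, uniquely.

A mixed skein invariant that vanishes on split unions of knots is zero, by unlinking and induction on the number of components. Hence $H=\lambda\circ\mathcal U$, and $\mathcal U$ is unique. ∎

## 4. A skein relation for self-crossings

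In this section $f$ is admissible. Inserting twists next to the discs in (2) gives
$$f(Z\sigma^m,\sigma^n)-f(\sigma^m,Z\sigma^n)=a^{-n}f(Z\sigma^m,e)-a^{-m}f(e,Z\sigma^n).\tag{6}$$
This holds whenever $(\sigma^{m+1},\sigma^{n+1})$ is a two-component link and each disc meets both components.

### 4.1. The companion of an invariant

**Lemma 1.** *There is an invariant $f'$ of knots such that*
$$f'(\partial)=f(\partial Z)\quad\text{in every capped disc.}\tag{7}$$
*It is unique up to adding $K\mapsto a^{w(K)}m$, with $m\in M$.*

We call $f'$ a *companion* of $f$.

*Proof.* Consider a knot with one double point. Put the double point in a disc, turned so that the disc is capped, and let $w_0$ be the writhe of the rest of the diagram. Set
$$\xi=-a^{-w_0}f(\partial Z).$$
The tangles $\sigma^n$ are invariant under the half turns of the disc, so $\xi$ is an invariant of singular knots.

For any invariant $g$ of framed knots, the derivative of $a^{-w}g$ is $-a^{-w_0}g(\partial)$. So we must show that $\xi$ is a derivative. Uniqueness is then clear. Moreover, reversing the orientation does not change $\xi$, so its integral is an invariant of unoriented knots.

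On a knot with several double points, let $\xi_u$ be the iterated derivative of $\xi$ at all the double points other than $u$. We prove that $\xi_u=\xi_v$ when $u,v$ are the only double points.

*Step 1.* Call $u$ *nugatory* if the two loops based at $u$ are separated by a sphere that meets the knot only at $u$. Then a full twist at $u$ amounts to two curls, so $f(\partial\sigma^{\pm1})=0$ and $\xi_u=0$. The two resolutions of $u$ are isotopic, so also $\xi_v=0$ for every other $v$. In particular, $\xi$ vanishes on kinks.

*Step 2. If $u,v$ are interlaced, then $\xi_u=\xi_v$.* Resolve any other double points. The feet of $u,v$ cut the circle into four arcs. The filling $(1,1)$ is the unoriented smoothing at both points. It joins the first arc to the third and the second to the fourth. So it has two components, and each disc meets both.

Thus (6) holds for $m,n=\pm1$. Sum these four identities with the coefficients of $\partial$ in each disc. The right side cancels, and we obtain $f(\partial Z,\partial)=f(\partial,\partial Z)$. This says that $\xi_u=\xi_v$.

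Consequently $\xi_u=\xi_v$ whenever $u$ and $v$ are connected in the interlacement graph.

*Step 3. Suppose that there are four double points, forming two interlaced pairs with no other interlacement. Then the four values $\xi_u$ are equal.* Name the pairs $\{x,x'\}$ and $\{y,y'\}$, so that a foot of $y$ is adjacent to a foot of $x$. The feet of $x,x'$ cut the circle into four arcs, and all the feet of $y,y'$ lie in one of them.

Apply (S1) to $\xi_{x'}-\xi_{y'}$. In the other three terms, the moving foot of $y$ lies in the other three arcs. There $y$ is interlaced with $x$ or with $x'$, and it is still interlaced with $y'$. By Step 2 those three terms vanish, and hence so does the given one.

*Step 4.* Let $u,v$ be the only double points and suppose that they are not interlaced. Change crossings so that the loop based at $u$ and avoiding $v$ lies above the rest of the knot. Then $u$ is nugatory. By Step 1, $\xi_u-\xi_v$ is a signed sum of values of $\xi_u-\xi_v$ on knots with a third double point $u'$, interlaced with $u$.

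Such a value is zero if $u'$ is interlaced with $v$, by Step 2. If it is not, lift in the same way the loop based at $v$ and avoiding $u$. We obtain a signed sum of values on knots with a fourth double point $v'$, interlaced with $v$. Each of these vanishes by Step 2 or Step 3.

The lemma now follows from (S2). ∎

**Lemma 2.** *Every companion $f'$ is admissible.*

*Proof.* Take a diagram as in (2), with components $A,B$, and put $d=f'(Z,1-e)-f'(1-e,Z)$.

Surround a self-crossing of $A$ by a third disc, turned so that its strands are antiparallel. In each of the eight knots that define $d$, the component $A$ has been cut at one point only. So the third disc is capped in all of them. Filling it with any $\sigma^n$ keeps $A$ connected, and so preserves the hypothesis of (2).

By (7) and the admissibility of $f$, the value of $d$ with $\partial$ in the third disc is zero. Thus changing a self-crossing of $A$, or of $B$, multiplies $d$ by a unit.

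Regard the two marked discs as double points between $A$ and $B$. Up to a unit, $d$ depends only on this singular link modulo self-crossing changes. We can therefore make $A$ a round circle.

The group of the exterior of $A$ is generated by a meridian. So each of the two arcs of $B$ is homotopic, relative to its ends, to an arc that follows $A$ while winding around it. Such a homotopy is realized by isotopies and self-crossing changes of $B$. We may thus assume that the link is a closed 2-braid, with both discs in the braid. In that case $d=0$, because $\sigma$ and $e$ commute. ∎

### 4.2. An invariant of two-component links

Fix a companion $f'$. At a self-crossing of a knot, let $K_\pm$ be the two crossings. Let $K_0$ be the oriented smoothing, an oriented two-component link, and let $K_\infty$ be the other smoothing, a knot. We use $L_\pm,L_0,L_\infty$ in the same way at a mixed crossing of an oriented two-component link.

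**Lemma 3.** *There is an invariant $\Phi$ of oriented two-component links such that*
$$f(K_+)-f(K_-)=\Phi(K_0)-f'(K_\infty),\tag{8}$$
$$\Phi(A\sqcup B)=b\,f(A\#B)+f'(A\#\bar B).\tag{9}$$
*Here $\bar B$ is $B$ with its orientation reversed.*

*Proof.* A *site* of an oriented two-component diagram is a disc that contains the tangle $1$, with both strands upward and on different components. For a site $y$ put $\Phi_y=f(Z)+f'(e)$. We must show that this does not depend on $y$. Any two sites on diagrams of the same link can be displayed in a single diagram.

Let $x$ be a disc around a mixed crossing, with both strands upward, and list the discs in the order $(x,y)$. The filling $(1,\sigma)$ has two components, and each disc meets both. So (6) holds for $m=\pm1$ and $n=0$. Taking the combination $\partial$ in the first disc gives
$$f(\partial Z,1)-f(\partial,Z)=f(\partial Z,e).$$
When $y$ is filled with $e$, one component is reversed and $x$ becomes capped. So the right side equals $f'(\partial,e)$ by (7). Hence
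$$a\,\Phi_y(L_+)-a^{-1}\Phi_y(L_-)=f(\partial Z,1),$$
and the right side does not involve $y$.

For two sites $y,y'$, it follows that changing a mixed crossing multiplies $\Phi_y-\Phi_{y'}$ by a unit. We may therefore assume that one component $A$ lies above the other component $B$. At any site, the fillings $\sigma^{\pm1}$ then give $A\#B$ with one extra curl, and $e$ gives $A\#\bar B$. So both $\Phi_y$ and $\Phi_{y'}$ equal the right side of (9). ∎

### 4.3. Changing a mixed crossing in $\Phi$

By Lemma 2, $f'$ has a companion $f''$. Let $\Phi'$ be the invariant that Lemma 3 attaches to $(f',f'')$. Write $L^r$ for $L$ with one component reversed; it does not matter which one, since $f'$ and $f''$ are unoriented. Define two invariants of knots by
$$\eta_\pm(K)=a^{\mp1}f(K\#T_{\pm3})+(a^{\mp2}-2)f(K)+a^{\mp2}(f''-bf')(K).$$

**Lemma 4.** *There is exactly one companion $f''$ for which $\eta_+=\eta_-$. For this choice,*
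$$\Phi'(L)=\Phi'(L^r),\tag{10}$$
$$\Phi(L_+)-\Phi(L_-)=\eta_+(L_0)-f''(L_\infty).\tag{11}$$

*Proof.* Start with any companion $f''$, and put $\Psi(L)=\Phi'(L)-\Phi'(L^r)$.

Let $x$ be a disc of an oriented knot diagram $K$ that contains the tangle $1$, with both strands upward. The fillings $\sigma^{\pm1}$ are two-component links $L_\pm$, and every mixed crossing arises in this way. Set
$$\eta_x(K)=f(Z^2)-bf'(e)+f''(e).$$
Using a site next to the crossing, (8) gives
$$\Phi(L_+)-\Phi(L_-)=f(Z^2)+f'(Ze)=\eta_x(K)-f''(e).\tag{12}$$
Our aim is to remove the dependence on $x$.

Fix $\epsilon=\pm1$. For 2-string tangles $X,Y$, form the 3-string tangle $Y_2X_1\sigma_2^{\epsilon}$. Here an index $j$ places a tangle on the strands $j$ and $j+1$. Close the third strand, and call the resulting 2-string tangle $[X,Y]$. Insert it in the disc $x$ of $K$. We record the following facts.

- $[X,1]=a^\epsilon X$.
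- $[1,Y]$ is the tangle $1$ with the closure of $Y\sigma^\epsilon$ tied into its second strand.
- $[e,e]=\sigma^{-\epsilon}$, by the isotopy $e_2e_1\sigma_2^\epsilon=e_2\sigma_1^{-\epsilon}$.
- $[\sigma,\sigma]$ and $[e,\sigma]$ connect their ends as $1$ does, while $[\sigma,e]$ connects them as $e$ does. None of these has a closed loop.

In the knot $[1,1]$, the first two facts show that the quantity $\eta$ of the first disc is $a^\epsilon\eta_x(K)$, and that of the second disc is $a^\epsilon\eta_\epsilon(K)$.

Apply (8) in the second disc and then (12) in the first:
$$f[Z,Z]=\Phi[Z,1]-f'[Z,e]=a^\epsilon\eta_x(K)-f''[e,1]-f'[Z,e].$$
In the knots $[\sigma^{\pm1},e]$ the first disc is capped. Their oriented smoothing is $[e,e]$, which is $L_{-\epsilon}^r$ by the last two facts. So (8) for $f'$, after a quarter turn, gives
$$-f'[Z,e]=\Phi'(L^r_{-\epsilon})-f''[1,e].$$
Therefore
$$f[Z,Z]=a^\epsilon\eta_x(K)+\Phi'(L^r_{-\epsilon})-f''[e,1]-f''[1,e].$$

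Now exchange the roles of the two discs. The knots $[e,\sigma^{\pm1}]$ orient the link $[e,e]$ as $L_{-\epsilon}$. So
$$f[Z,Z]=a^\epsilon\eta_\epsilon(K)+\Phi'(L_{-\epsilon})-f''[e,1]-f''[1,e].$$
Comparing the two expressions, we obtain
$$\eta_x(K)=\eta_\epsilon(K)+a^{-\epsilon}\Psi(L_{-\epsilon}).\tag{13}$$

Put $W=\eta_+-\eta_-$. The two cases of (13) give
$$a\Psi(L_+)-a^{-1}\Psi(L_-)=W(L_0).$$
Reversing a component exchanges the signs of the crossings, exchanges the two smoothings, and changes the sign of $\Psi$. So also
$$a^{-1}\Psi(L_+)-a\Psi(L_-)=W(L_\infty).$$
Solving these two equations, we find
$$(a^2-a^{-2})\Psi(L_\pm)=a^{\pm1}W(L_0)-a^{\mp1}W(L_\infty).\tag{14}$$

Now take a disc around a self-crossing of any knot, with both strands upward. The filling $1$ is a link. Write it first as $\sigma^{-1}\cdot\sigma$ and then as $\sigma\cdot\sigma^{-1}$, and apply (14) to the last crossing. This gives
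$$aW(\sigma^{-1})-W(e)=a^{-1}W(\sigma)-W(e).$$
Hence $a^{-w}W$ is unchanged by crossing changes, and so it is constant.

Adding $a^wm$ to $f''$ adds $(a^{-2}-a^2)a^wm$ to $W$. So exactly one companion makes $W=0$. For that companion, (14) gives $\Psi=0$, which is (10). Then (13) gives $\eta_x=\eta_+$, and (12) becomes (11). ∎

## 5. The classification on knots

### 5.1. The operators $h$ and $c$

Let $\mathcal V$ be the $\Lambda$-module of pairs $\mathbf f=(f,f')$, where $f$ is admissible with values in $M$ and $f'$ is a companion of $f$. Define two linear operators on $\mathcal V$ by
$$c\,\mathbf f=(f',f''),\qquad t\,\mathbf f=\big(f(\,\cdot\,\#T_3),\,f'(\,\cdot\,\#T_3)\big),$$
where $f''$ is the companion given by Lemma 4.

The operator $c$ is well defined by Lemma 2. The operator $t$ is well defined because a trefoil can be tied away from all the discs. It commutes with $c$, by the uniqueness in Lemma 4. Put
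$$h=a^{-1}t+a^{-2}-2+a^{-2}(c^2-bc).$$
For a polynomial $p$ in $h$ and $c$, write $pf$ for the first entry of $p\,\mathbf f$. Then $hf=\eta_+$, and (8), (11) and (9) read
$$\begin{aligned}
f(K_+)-f(K_-)&=\Phi(K_0)-cf(K_\infty),\\
\Phi(L_+)-\Phi(L_-)&=hf(L_0)-c^2f(L_\infty),\\
\Phi(A\sqcup B)&=b\,f(A\#B)+cf(A\#\bar B).
\end{aligned}\tag{15}$$

**Proposition 2.** *We have $hc=c^3$ on $\mathcal V$. Thus $\mathcal V$ is an $\mathcal A$-module.*

*Proof.* Apply the second relation of (15) to $c\,\mathbf f$, once for $L$ and once for $L^r$. By (10),
$$hcf(L_0)-c^3f(L_\infty)=-\big(hcf(L_\infty)-c^3f(L_0)\big).$$
So $u=(hc-c^3)f$ satisfies $u(L_0)+u(L_\infty)=0$.

Take for $L_+$ a knot $K$ together with a meridian. The two smoothings are $K$ with a positive curl and with a negative curl. Hence $(a+a^{-1})u(K)=0$, and $u=0$.

This shows that the first entry of $(hc-c^3)\mathbf f$ vanishes for every $\mathbf f$. Its second entry is the first entry of $(hc-c^3)c\,\mathbf f$, so it vanishes too. ∎

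### 5.2. End of the proof of Theorem 2

For an oriented two-component link, put $\Pi_2(L)=(zP(L),zF(L))$. The skein relations of $P$ and $F$ show that $\Pi$ and $\Pi_2$ satisfy (15) in place of $f$ and $\Phi$. Here $h$ and $c$ act as multiplication by $(z^2,z^2)$ and $(0,z)$.

Given an admissible $f$, choose a companion $f'$ and define
$$\lambda:\mathcal A\to M,\qquad \lambda(p)=(pf)(U).$$
We claim that, for all $p\in\mathcal A$, all knots $K$ and all oriented two-component links $L$,
$$pf(K)=\lambda\big(p\,\Pi(K)\big),\qquad \Phi_{p\mathbf f}(L)=\lambda\big(p\,\Pi_2(L)\big).\tag{16}$$
Here $\Phi_{p\mathbf f}$ is the invariant attached to $p\,\mathbf f$. It is part of the claim that $\Pi(K)$ and $\Pi_2(L)$ lie in $\mathcal A$.

We argue by induction on the number of crossings. For framed unknots the claim holds by the definition of $\lambda$. Suppose that it holds for knot diagrams with at most $n$ crossings.

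Let $L$ have at most $n$ crossings. By the second relation of (15), changing a mixed crossing does not affect the claim. So we may assume that one component lies above the other. The third relation then expresses both sides through knots with at most $n$ crossings. This proves the claim for $L$.

Now let $K$ have $n+1$ crossings. By the first relation of (15), and by what we have just proved, changing a crossing does not affect the claim. So we may assume that $K$ is a framed unknot, for which the claim holds.

Taking $p=1$ in (16) gives $f=\lambda\circ\Pi$. This completes the proofs of Theorems 1 and 2. ∎

## 6. Oriented links

The oriented problem, which contains $\Theta$ after normalization, is simpler and needs no localization.

**Theorem 3.** *Let $H$ be an invariant of framed oriented tied links, with values in a $\mathbb Z[a^{\pm1}]$-module. Suppose that it obeys the curl rule and that*
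$$H(L_+)-H(L_-)=H(L_0)$$
*at mixed crossings. Then, on knots, $H$ is a linear function of $P$.*

*Theorem 1 holds for these invariants, with $\mathcal R$ replaced by $\mathbb Z[a^{\pm1},z^2]$ and $\Pi$ replaced by $P$.*

*Proof.* Let $f$ be the restriction of $H$ to knots. For two sites on an oriented two-component link, expanding $H(Z,Z)$ in either disc gives $f(Z,1)=f(1,Z)$.

For any $f$ with this property, $\Phi=f(Z)$ is therefore independent of the site. It satisfies (8) and (9) with $f'=0$.

In the tangle $[X,Y]$ of Lemma 4 we now have simply $\Phi[Z,1]=f[Z,Z]=\Phi[1,Z]$. With $\epsilon=1$ this gives
$$\Phi(L_+)-\Phi(L_-)=hf(L_0),\qquad\text{where}\quad hf(K)=a^{-1}f(K\#T_3)+(a^{-2}-2)f(K).$$
The invariant $hf$ has the same property as $f$. So the induction of Section 5.2 applies with $c=0$. It gives $f=\lambda\circ P$, where $\lambda(z^{2j})=h^jf(U)$.

The polynomials $P(K)$ span $\mathbb Z[a^{\pm1},z^2]$, by the first coordinate of (3). The proof of Theorem 1 then applies unchanged, with $\kappa$ given by the formula for $\kappa_P$ without the factor $1/2$ and without the sum over orientations. ∎

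## 7. Some key examples

For the Hopf link $T_2$, relation (1) gives $\kappa(T_2)=a-a^{-1}=b$. Hence
$$\mathcal U(T_2)=\{1\}\{1\}+\{b\}\quad\text{without ties},\qquad \mathcal U(T_2)=\{1,1\}+\{b\}\quad\text{with a tie}.$$

For the zero-framed figure-eight knot we have $P=1+b^2-z^2$ and $F=1+b^2-bz+b^2z^2-bz^3$. So
$$\Pi(4_1)=1+b^2+(v-h)(1+v).$$
By (3) and Theorem 2, every mixed skein invariant satisfies
$$H(4_1)=(1+b^2)H(U)+H\!\left(\Big(U-\frac{T_3+T_{-3}}{a+a^{-1}}\Big)\ \#\ \frac{a^{-1}T_3-aT_{-3}}{a^2-a^{-2}}\right),$$
where $\#$ is extended bilinearly. This identity involves only knots, although it follows from a relation imposed only at crossings between different components.

Finally, there are knots with the same Kauffman polynomial and different Alexander polynomials [Li2], hence with different Homflypt polynomials. The invariant $\mathcal U$ distinguishes them. The invariant $\mathcal L$ does not, because it coincides with the Kauffman polynomial on knots. By Theorem 1, no invariant satisfying (1) with $a^4-1$ invertible is stronger than $\mathcal U$. Our argument does not cover the values $a^4=1$, at which (14) can no longer be solved for $\Psi$.
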